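\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\M}{{\cal M}}
\newcommand{\Lie}{{\cal L}}
\newcommand{\bu}{\bullet}
\newcommand{\wt}{\widetilde}
\newcommand{\head}[1]{\par\vspace{5mm}\noindent{\large #1}\par\nopagebreak\vspace{3mm}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.} {\it #2}\par\medskip}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\LARGE\sc Covariant Coincidence Limits on\\[5mm] Quantum Phase--Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{2cm}
\begin{abstract}
For every Poisson manifold with a star product, and for every order $n$ in
$\hbar$, we construct an associative algebra of quantum differential forms in
which each form has finitely many components. It is a coincidence limit of
Reuter's multiscalars and needs no connection. It carries Lie derivatives and
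interior products for all Hamiltonians, obeys the Poincar\'e lemma, and is the
de~Rham algebra for $n=0$. On a connected symplectic manifold we find all
covariant coincidence limits of the 1--forms. Those with finitely many
components are labelled by partitions into distinct parts, and ours is the
smallest one which resolves the order $\hbar^n$. For polynomial observables and
a numerical value of $\hbar$, the universal 1--forms are the only nonzero
covariant ones. We also show that the hamiltonian vectors separate the quantum
forms of every degree. A quantum symplectic form obeying Hamilton's equation
exists and is unique at order $\hbar$, but does not exist at order $\hbar^2$.
\end{abstract}
\end{titlepage}

\section{Introduction}

The differential forms on a classical phase--space can be multiplied,
differentiated, contracted with hamiltonian vector fields and transported along
any hamiltonian flow. Each of them is specified by finitely many functions. For
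the 0--forms, deformation quantization \cite{bffls} provides a quantum
counterpart on every symplectic manifold \cite{fed} and even on every Poisson
manifold \cite{kon}. For forms of positive degree there is an obstruction.
Hawkins \cite{haw} and Beggs and Majid \cite{bm} showed that an associative
deformation of the 1--forms with the classical number of components requires a
flat connection (see also \cite{chu}). This already excludes the sphere. The
usual responses are to give up associativity \cite{bm}, to base the calculus on
a finite dimensional algebra of derivations \cite{mvz}, or to add a cotangent
direction adapted to one particular Hamiltonian \cite{bmqm}.

Reuter \cite{reu} started instead from the universal forms of non--commutative
geometry \cite{co}. On ${\bf R}^{2N}$ he represented them by ``multiscalars''
$F(\phi_0,\ldots,\phi_p)$, on which the Lie derivatives of all Hamiltonians
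act. He compared them with classical tensors by expanding to first order in the
displacements $\phi_i-\phi_0$, and he left open the extension to other
phase--spaces and the construction of dual vectors. Multiscalars near the
diagonal are Alexander--Spanier cochains, and as such they have since been used
in deformation quantization on general symplectic manifolds \cite{ppt}. They
have infinitely many components, however, and for $\hbar\neq0$ the first order
expansion does not respect their product. For example, the 1--form $(p_1-p_0)^2$
is discarded by this expansion, whereas its product with the observable $q$,
\begin{equation}\label{fail}
q_0\,(p_1-p_0)^2-i\hbar\,(p_1-p_0),
\end{equation}
is not.

In this paper we construct coincidence limits which are algebras in their own
right, and we determine how small they can be. Two ingredients enter.

(I) We reorder each multiscalar so that all observables stand to the left of all
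displacements, and we give $\hbar$ the same weight as one displacement. The
resulting filtration is independent of coordinates and is respected by all
operations. This way of counting is familiar from the relation between modules
along the diagonal and differential operators \cite{ks}.

(II) We cut the filtration off at a weight which grows with the degree of the
form, and we also discard the exterior derivatives of the discarded terms. This
is a variant of Deligne's d\'ecalage \cite{del}. Its classical background is the
computation of de~Rham cohomology from Taylor series along the diagonals
\cite{gro}.

The outcome is a sequence of differential algebras $Q_0,Q_1,Q_2,\ldots$ on any
quantized Poisson manifold. It leads from the classical forms to the quantum
forms of \cite{reu} (Result 1). The obstruction of \cite{haw,bm} is avoided
because $Q_n$ keeps more components at low orders of $\hbar$ than at high ones.
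In the symplectic case we prove that covariance forces this pattern, by
classifying all covariant coincidence limits of the 1--forms (Result 2). We then
treat the dual vectors (Result 3) and find the exact order at which the quantum
symplectic form ceases to exist (Result 4).

Our conventions are those of \cite{reu}, with the abbreviation $\nu=i\hbar$. The
phase--space $\M$ is a Poisson manifold, and $A=C^\infty(\M)[[\nu]]$ carries an
associative star product with unit $1$, given at each order by a bidifferential
operator. We write
\begin{equation}
\{f,g\}_{\rm mb}=\frac1\nu\,(f*g-g*f)=\{f,g\}_{\rm pb}+O(\nu).
\end{equation}
Unless stated otherwise $\nu$ is a formal parameter. All constructions are
local, and spaces of forms and their quotients are understood as sheaves on
$\M$. By a quantum canonical transformation we mean an isomorphism of star
products which is a diffeomorphism composed with a formal series of differential
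operators. Two standard facts about a symplectic $\M$ will be used \cite{fed}.
First, the Heisenberg equation of a compactly supported Hamiltonian with real
classical part integrates to a flow of such transformations. Second, near each
point such a transformation brings the product into the Moyal form
\begin{equation}\label{moyal}
f*g=f\,\exp\Big[\frac\nu2\,\overleftarrow{\partial_a}\,\omega^{ab}\,
\overrightarrow{\partial_b}\Big]\,g
\end{equation}
with constant $\omega^{ab}$, $\phi^a=(p^1,\ldots,p^N,q^1,\ldots,q^N)$ and
$\{q^i,p^j\}_{\rm pb}=\delta^{ij}$. We call this a canonical chart.

Section 2 sets up the multiscalars on a general phase--space, and section 3
constructs the algebras $Q_n$. Section 4 gives closed formulas in canonical
charts. They are used in section 5 for the classification and in section 6 for
the vectors and the symplectic form. Two longer proofs are placed in the
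appendices.

\section{Quantum Multiscalars on an Arbitrary Phase--Space}

A coincidence limit depends only on the Taylor series of a multiscalar along the
diagonal. We therefore let $C^p$ be the space of these Taylor series for
functions in $C^\infty(\M^{p+1})[[\nu]]$. In a small coordinate chart $U$,
\begin{equation}
C^p=C^\infty(U)[[u_1,\ldots,u_p,\nu]],\qquad
\phi=\phi_0,\quad u_i=\phi_i-\phi_{i-1}.
\end{equation}
Convergence will always mean convergence as a formal power series in the $u_i$
and $\nu$. This notion does not depend on the chart. The functions
$a_0\otimes\cdots\otimes a_p=a_0(\phi_0)\cdots a_p(\phi_p)$ span a dense
subspace, and on them we define
\begin{align}
(a_0\otimes\cdots\otimes a_p)\bu(b_0\otimes\cdots\otimes b_q)
 &=a_0\otimes\cdots\otimes a_p*b_0\otimes\cdots\otimes b_q,\\
\delta(a_0\otimes\cdots\otimes a_p)
 &=\sum_{i=0}^{p+1}(-1)^i\,a_0\otimes\cdots\otimes a_{i-1}\otimes1\otimes a_i
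   \otimes\cdots\otimes a_p,\label{delta}\\
{\rm m}_i^g(a_0\otimes\cdots\otimes a_p)
 &=a_0\otimes\cdots\otimes a_{i-1}*g*a_i\otimes\cdots\otimes a_p,\\
\Lie_H(a_0\otimes\cdots\otimes a_p)
 &=\sum_{i=0}^p a_0\otimes\cdots\otimes\{a_i,H\}_{\rm mb}\otimes\cdots\otimes a_p,
\end{align}
where $g,H\in A$. At each order in $\nu$ these operations consist of a
differential operator and an identification or omission of arguments, so they
lower the order of vanishing on the diagonal by a bounded amount. Hence they
extend continuously to the spaces $C^p$, and identities between them can be
checked on tensor products. In particular $\bu$ is associative, $\delta$ is an
antiderivation with $\delta^2=0$, and $\Lie_H$ is a derivation commuting with
$\delta$.

With ${\rm m}_i\equiv{\rm m}_i^1$, the quantum $p$--forms are, as in \cite{reu},
\begin{equation}
\Omega^p=\{F\in C^p:\ {\rm m}_iF=0,\ i=1,\ldots,p\},\qquad \Omega^0=A .
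\end{equation}
For $F\in\Omega^p$ the function ${\rm m}_i^HF$ vanishes at $\nu=0$. We can
therefore define the interior product
\begin{equation}\label{iota}
\iota_HF=\frac1\nu\sum_{i=1}^p(-1)^i\,{\rm m}_i^HF\ \in\ \Omega^{p-1}.
\end{equation}
It is an antiderivation with $\iota_Hf=0$ and
$\iota_H\delta f=\{f,H\}_{\rm mb}$ for $f\in A$.

\head{The normal symbol}

On $C^1$ we introduce the operators
\begin{equation}
D(f)(a\otimes b)=a\otimes f*b-a*f\otimes b ,
\end{equation}
and for a multi--index $\alpha$ the quantum monomials
\begin{equation}
\theta^\alpha=D^\alpha(1\otimes1),\qquad
D^\alpha=D(\phi^1)^{\alpha^1}D(\phi^2)^{\alpha^2}\cdots .
\end{equation}
Thus $\theta^0=1\otimes1$, the monomials of degree one are the $\delta\phi^a$,
and $\theta^\alpha=u^\alpha+O(\nu)$. {\it Every $F\in C^p$ has a unique
expansion}
\begin{equation}\label{expand}
F=\sum_{j,\alpha_1,\ldots,\alpha_p}\nu^j\,f_{j\alpha_1\cdots\alpha_p}\bu
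\theta^{\alpha_1}\bu\cdots\bu\theta^{\alpha_p},\qquad
f_{j\alpha_1\cdots\alpha_p}\in C^\infty(U).
\end{equation}
We call
$\wt F=\sum\nu^jf_{j\alpha_1\cdots\alpha_p}(\phi)\,u_1^{\alpha_1}\cdots u_p^{\alpha_p}$
the normal symbol of $F$.

To prove this, note that $f\bu\theta^{\alpha_1}\bu\cdots\bu\theta^{\alpha_p}$
arises from $f(\phi_0)$ by applying $d=\sum|\alpha_i|$ operators $D(\phi^a)$,
each acting on two neighboring arguments. Each has the form
$u_i^a+\sum_{r\ge1}\nu^rP_r$ with differential operators $P_r$. At most $s$ of
the $P_r$ occur in a term of order $\nu^s$. That term therefore vanishes on the
diagonal to order at least $d-c_s$, with $c_s$ independent of $f$ and the
$\alpha_i$. So (\ref{expand}) converges, and the map $\wt F\mapsto F$ is of the
form $1+\sum_{s\geq1}\nu^sT_s$, where $T_s$ lowers the order of vanishing by at
most $c_s$. The geometric series provides a continuous inverse.

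We have ${\rm m}_1\theta^0=1$ and ${\rm m}_1\theta^\alpha=0$ for $\alpha\ne0$.
Hence ${\rm m}_i$ acts on normal symbols by setting $u_i=0$, and
\begin{equation}
F\in\Omega^p\quad\Longleftrightarrow\quad
\wt F\big|_{u_i=0}=0\ \ \mbox{for } i=1,\ldots,p .
\end{equation}
For $\alpha\neq0$, $\theta^\alpha$ is a finite sum $\sum a\otimes b$ with
$\sum a*b=0$, which equals $\sum a\bu\delta b$. Thus
$\Omega=\bigoplus\Omega^p$ is the closure of the algebra generated by $A$ and
$\delta A$, and it is stable under $\delta$ and $\Lie_H$. The Cartan relations
\begin{equation}\label{cartan}
\begin{aligned}
\Lie_H&=\delta\iota_H+\iota_H\delta, &\qquad \iota_H\iota_G+\iota_G\iota_H&=0,\\
[\Lie_H,\iota_G]&=-\iota_{\{H,G\}_{\rm mb}}, &
[\Lie_H,\Lie_G]&=-\Lie_{\{H,G\}_{\rm mb}}
\end{aligned}
\end{equation}
hold on $\Omega$, since they equate continuous graded derivations which agree on
$f$ and on $\delta f$.

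\section{The Coincidence Limit of Order $n$}

We give a term of (\ref{expand}) the weight $j+\sum|\alpha_i|$, and we write
$W^w$ for the multiscalars all of whose terms have weight $\ge w$. We set
$W^w\Omega^p=W^w\cap\Omega^p$. Every $p$--form lies in $W^p$. It is shown in
appendix A that $W^w$ is independent of the chart, that it is preserved by
quantum canonical transformations, and that
\begin{equation}\label{filt}
W^w\bu W^{w'}\subset W^{w+w'},\quad \delta W^w\subset W^w,\quad
\Lie_HW^w\subset W^w,\quad \iota_H(W^w\Omega^p)\subset W^{w-1}.
\end{equation}
The same appendix gives the leading terms of the exterior derivative:
\begin{equation}\label{dlead}
\wt{\delta F}=\delta_0\wt F+u_1^a\,\partial_a\wt F(\phi;u_2,\ldots,u_{p+1})+\cdots .
\end{equation}
Here the dots raise the weight by at least two, and
\begin{align}
\delta_0\wt F={}&\wt F(\phi;u_2,\ldots,u_{p+1})
+\sum_{i=1}^p(-1)^i\wt F(\phi;u_1,\ldots,u_i+u_{i+1},\ldots,u_{p+1})\nonumber\\
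&+(-1)^{p+1}\wt F(\phi;u_1,\ldots,u_p).\label{dzero}
\end{align}

We now define the coincidence limit of order $n\geq0$ by
\begin{equation}\label{Qn}
Q_n^p=\Omega^p/K_n^p,\qquad
K_n^p=W^{p+n+1}\Omega^p+\delta\big(W^{p+n}\Omega^{p-1}\big).
\end{equation}

\result{1}{Let $\M$ be any Poisson manifold with a star product.

(a) $Q_n$ is an associative differential graded algebra with
$Q_n^0=A/\nu^{n+1}A$. Quantum canonical transformations act on it, and all
$\Lie_H$ and $\iota_H$ act with the relations (\ref{cartan}).

(b) $Q_n^p$ has finitely many components: the weight defines a finite filtration
whose quotients are the sections of vector bundles of finite rank.

(c) $Q_0$ is the de~Rham algebra of $\M$, and $\Omega^p$ is the inverse limit of
the $Q_n^p$.

(d) The Poincar\'e lemma holds in $Q_n$, and the cohomology of its global
sections is $H_{\rm dR}(\M)\otimes{\bf C}[\nu]/(\nu^{n+1})$.}

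For (a) we have to show that $K_n$ is an ideal which is stable under all
operations. Let $F\in\Omega^q$, so that $F\in W^q$ and $\delta F\in W^{q+1}$.
Multiplication by $F$ maps $W^{p+n+1}\Omega^p$ into $K_n^{p+q}$. For
$G\in W^{p+n}\Omega^{p-1}$ we have
\begin{equation}
(-1)^qF\bu\delta G=\delta(F\bu G)-\delta F\bu G
\ \in\ \delta\big(W^{p+q+n}\Omega^{p+q-1}\big)+W^{p+q+n+1}\Omega^{p+q}.
\end{equation}
Multiplication from the right works in the same way. Stability under $\delta$,
$\Lie_H$ and canonical transformations follows directly from (\ref{Qn}) and the
properties of $W^w$. Finally $\iota_H$ maps $W^{p+n+1}\Omega^p$ into
$W^{p+n}\Omega^{p-1}\subset K_n^{p-1}$, and
\begin{equation}
\iota_H\delta G=\Lie_HG-\delta\iota_HG
\ \in\ W^{p+n}\Omega^{p-1}+\delta\big(W^{p+n-1}\Omega^{p-2}\big)=K_n^{p-1}.
\end{equation}

For (b) let ${\rm gr}^w$ denote the quotient of $W^w$ by $W^{w+1}$. Since $\nu$
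raises the weight, left multiplication makes ${\rm gr}^w\Omega^p$ a module over
$C^\infty(\M)$. The finitely many monomials of weight $w$ form a local basis.
Eqs.~(\ref{Qn}) and (\ref{dlead}) give
\begin{equation}\label{grQ}
{\rm gr}^wQ_n^p=\begin{cases}
{\rm gr}^w\Omega^p & w<p+n,\\
{\rm gr}^w\Omega^p/\delta_0\,{\rm gr}^w\Omega^{p-1} & w=p+n,\\
0 & w>p+n.\end{cases}
\end{equation}
In the local basis $\delta_0$ is a constant matrix, so these are vector bundles.

For (c) we put $n=0$. Only the multilinear symbols
$f_{a_1\cdots a_p}u_1^{a_1}\cdots u_p^{a_p}$ remain, modulo the image of
$\delta_0$. By (\ref{koszul}) of appendix B this quotient is the
antisymmetrization. Hence the classical map of \cite{reu},
$f\bu\delta\phi^{a_1}\bu\cdots\bu\delta\phi^{a_p}\mapsto
f\,d\phi^{a_1}\wedge\cdots\wedge d\phi^{a_p}$, is bijective on $Q_0$. It is
multiplicative because $\delta\phi^a\bu f-f\bu\delta\phi^a\in W^2$, as one sees
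by setting $\nu=0$, and it turns $\delta$ into $d$ by (\ref{dlead}). The
statement on the inverse limit follows from
$W^{p+n+1}\Omega^p\subset K_n^p\subset W^{p+n}\Omega^p$.

Part (d) is proved in appendix B.

\section{Quantum Forms in Canonical Coordinates}

From now on $\M$ is symplectic of dimension $2N$. In a canonical chart all
operations can be written in closed form. Let $e_k=\exp(k_a\phi^a)$ and
$k\wedge l=k_a\omega^{ab}l_b$. Eq.~(\ref{moyal}) implies
\begin{equation}\label{exps}
e_k*e_l=e^{\nu\,k\wedge l/2}\,e_{k+l},\qquad
e_{-k}*g*e_k=g_k,\qquad g_k(\phi)\equiv g(\phi^a+\nu\omega^{ab}k_b).
\end{equation}
The operators $D(\phi^a)$ now commute, and
\begin{equation}
E_k\equiv\exp[k_aD(\phi^a)](1\otimes1)=e_{-k}\otimes e_k=e^{k_au^a}
\end{equation}
generates the quantum monomials. Thus $\theta^\alpha=u^\alpha$ holds exactly.
The formulas below are, order by order, identities between differential
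operators, and it suffices to verify them on exponentials.

By (\ref{exps}), the multiscalar $e_{k_0}\bu E_{k_1}\bu\cdots\bu E_{k_p}$ differs
from its normal symbol by the factor
$\exp[-\frac\nu2\sum k_i\wedge k_{i+1}]$. Writing $u_0\equiv\phi$ we obtain
\begin{equation}\label{closed}
F=\exp\Big[-\frac\nu2\sum_{i=0}^{p-1}\omega^{ab}
\frac{\partial}{\partial u_i^a}\frac{\partial}{\partial u_{i+1}^b}\Big]\,\wt F .
\end{equation}
This is the behavior near coincidence for all degrees and to all orders. For
$\wt F=a_0u_1^b$ it gives $a_0u_1^b+\frac\nu2\omega^{bc}\partial_ca_0$, and for
$\wt F=u_1^au_2^b$ it gives $u_1^au_2^b-\frac\nu2\omega^{ab}$. These are the
quantum corrections found in section 5 of \cite{reu}.

Next, (\ref{exps}) yields $E_k\bu e_l=e_l\bu E_{k+l}$. So $E_k\bu g$ has the
normal symbol $g(\phi+u)\,e^{k_au^a}$, and therefore
\begin{align}
\wt{F\bu G}&=\wt F(\phi;u_1,\ldots,u_p)*
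\wt G(\phi+u_1+\cdots+u_p;u_{p+1},\ldots,u_{p+q}),\label{prod}\\
\wt{\delta f}&=f(\phi+u)-f(\phi),\label{df}
\end{align}
where the star product refers to $\phi$.

For the Lie derivative we use
$\nu\{e_{-k},H\}_{\rm mb}=(H_k-H)*e_{-k}$ and
$\nu\{e_k,H\}_{\rm mb}=-e_k*(H_k-H)$. They give
$\nu\Lie_HE_k=(H_k-H)\bu E_k-E_k\bu(H_k-H)$. Expanding in $k$, we find for every
polynomial $P(u)$ with constant coefficients
\begin{equation}\label{lie}
\wt{\Lie_HP}=-\sum_{r\ge1}\frac{\nu^{r-1}}{r!}
\big[H_{,a_1\cdots a_r}(\phi+u)-H_{,a_1\cdots a_r}(\phi)\big]\,
\omega^{a_1b_1}\cdots\omega^{a_rb_r}
\frac{\partial^rP}{\partial u^{b_1}\cdots\partial u^{b_r}} ,
\end{equation}
where the comma denotes partial derivatives. Three cases will be needed. A linear
$H$ annihilates $P$. A quadratic $H$ acts on $P$ as the corresponding element of
${\rm sp}(2N)$. Finally, let $x$ and $y$ be the components of $u$ along $p^1$ and
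$q^1$, and let $H=(q^1)^3/6$. Then
\begin{equation}\label{lower}
\wt{\Lie_H\,x^d}=-d\,\big(q^1y+\tfrac12y^2\big)x^{d-1}
-\nu\binom d2\,y\,x^{d-2}.
\end{equation}
The last term trades one power of the displacement for one power of $\hbar$. It
is the reason why the two must have the same weight.

As an illustration, a 1--form in $Q_1$ has components along $\delta\phi^a$,
$\nu\,\delta\phi^a$ and $\theta^{ab}=u^au^b$, and
\begin{equation}
\delta f=\partial_af\bu\delta\phi^a+\tfrac12\partial_a\partial_bf\bu\theta^{ab},
\qquad
\delta\phi^a\bu f=f\bu\delta\phi^a+\partial_bf\bu\theta^{ab}.
\end{equation}
These are relations of the It\^o type, which are known in non--commutative
geometry from \cite{dmh}.

\section{Classification of the Covariant Coincidence Limits}

In this section $\M$ is connected and only 1--forms occur. We abbreviate
$W^w\Omega^1$ to $W^w$, so that $W^1=\Omega^1$, and we put $W^\infty=0$. A
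covariant coincidence limit is a quotient $\Omega^1/J$ by a subsheaf $J$ of
discarded forms with the following properties:

\begin{itemize}
\item[(i)] $J$ is a sub--bimodule over $A$.
\item[(ii)] $J$ is closed, that is, $J=\bigcap_w(J+W^w)$.
\item[(iii)] $J$ is invariant under all $\Lie_H$ and under the hamiltonian flows.
\end{itemize}

\noindent We call a non--increasing sequence
$\lambda_0\ge\lambda_1\ge\cdots$ in $\{0,1,2,\ldots,\infty\}$ strict if
$\lambda_{j+1}<\lambda_j$ whenever $0<\lambda_j<\infty$. A strict sequence with
$\lambda_0<\infty$ is a partition into distinct parts.

\result{2}{The covariant coincidence limits correspond one--to--one to the strict
sequences, by
\begin{equation}\label{Jl}
J_\lambda=\sum_{j\ge0}\nu^j\,W^{\lambda_j+1}.
\end{equation}
The components of $\Omega^1/J_\lambda$ are the coefficients of $\nu^ju^\alpha$ in
the normal symbol with $1\le|\alpha|\le\lambda_j$.}

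Let $\lambda$ be strict. By section 3, $J_\lambda$ has the properties (i) and
(iii). A monomial $\nu^{j+i}u^\alpha$ of $\nu^jW^{\lambda_j+1}$ satisfies
$|\alpha|>\max(\lambda_j-i,0)\ge\lambda_{j+i}$. Moreover $\lambda$ is either
identically $\infty$ or eventually zero. Hence $J_\lambda$ consists exactly of the
series in the monomials $\nu^ju^\alpha$ with $|\alpha|>\lambda_j$. This proves
(ii) and the description of the components, and it shows that $J_\lambda$
determines $\lambda$ at every point.

Conversely, let $J$ obey (i)--(iii). We work in a canonical chart which is a ball,
and we first assume $J\supset W^w$ for some $w$. Normal symbols modulo $W^w$ are
smooth functions of $\phi$ with values in the finite dimensional space
\begin{equation}
V=\bigoplus_{d\ge1,\ j+d<w}\nu^jS^d ,
\end{equation}
where $S^d$ denotes the homogeneous polynomials of degree $d$ in $u$.

The operator $\Lie_{\phi^b}$ acts on normal symbols as $\omega^{ab}\partial_a$, so
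$J$ is stable under all $\partial_a$. By (\ref{prod}) the form
\begin{equation}
F\bu\phi^a-\phi^a\bu F-\nu\Lie_{\phi^a}F
\end{equation}
has the normal symbol $u^a\wt F$, so $J$ is stable under multiplication by $u^a$.
It is also stable under pointwise multiplication by functions, because the
inversion of (\ref{moyal}),
\begin{equation}\label{inv}
f\,\wt F=\sum_{r\geq0}\frac{(-\nu/2)^r}{r!}\,
\omega^{a_1b_1}\cdots\omega^{a_rb_r}\,
f_{,a_1\cdots a_r}*\wt F_{,b_1\cdots b_r},
\end{equation}
is a finite sum modulo $W^w$.

Let $V'\subset V$ be the space of values which the sections of $J$ take at a given
point. A Hamiltonian which is linear near this point generates translations there
for short times. By (iii), $V'$ is therefore the same at all points of the chart.
Sections whose values form a basis of $V'$ at one point form a frame of $V'$
nearby. Consequently $J/W^w$ consists of all smooth functions with values in $V'$.

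The space $V'$ is stable under $\nu$ and $u^a$. By (\ref{lie}) for quadratic $H$ it
is also stable under ${\rm sp}(2N)$. The representations $S^d$ are irreducible and
pairwise inequivalent, so $V'=\bigoplus_dI_d\otimes S^d$, where $I_d$ is an ideal
of ${\bf C}[\nu]/(\nu^{w-d})$. Each ideal is generated by a power of $\nu$. Thus
$J$ consists of the series with terms in the spaces $\nu^jS^d$, where $(j,d)$ runs
over a set $\Sigma$ containing all pairs with $j+d\ge w$. This set obeys
\begin{equation}\label{rules}
\begin{aligned}
(j,d)\in\Sigma\quad&\Longrightarrow\quad(j+1,d)\in\Sigma\ \mbox{ and }\ (j,d+1)\in\Sigma,\\
(j,d)\in\Sigma,\ d\ge2\quad&\Longrightarrow\quad(j+1,d-1)\in\Sigma .
\end{aligned}
\end{equation}
The second rule follows from (\ref{lower}), since $\Lie_H(\nu^jx^d)$ lies in $J$
and has a nonzero component in $\nu^{j+1}S^{d-1}$.

For a general $J$ we apply this argument to each $J+W^w$. By (ii), $J$ is described
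by the intersection of the resulting sets, which again obeys (\ref{rules}). Define
$\lambda_j+1$ as the least $d$ for which $(j,d)$ is in this intersection, and
$\lambda_j=\infty$ if there is none. The rules (\ref{rules}) say that $\lambda$ is
strict and that $J=J_\lambda$ in the chart. The sequences of overlapping charts
agree, and $\M$ is connected. This completes the proof.

\head{Three consequences}

We say that $\Omega^1/J$ resolves the order $\hbar^n$ if $\delta f\in J$ forces $f$
to be locally constant modulo $\nu^{n+1}$. In that case
$\nu^n\delta\phi^a\notin J$, so $\lambda_n\ge1$. Strictness gives
$\lambda_j\ge n+1-j$, and hence $J\subset W^{n+2}=K_n^1$. On the other hand $Q_n^1$
does resolve this order, by Result 1(d). {\it Every covariant coincidence limit
which resolves the order $\hbar^n$ has $Q_n^1$ as a quotient.} The algebra $Q_n$
belongs to the partition $(n+1,n,\ldots,1)$, and the least possible number of
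components of a covariant 1--form is
\begin{equation}\label{count}
\sum_{d=1}^{n+1}\left[\binom{2N+d}{2N}-1\right]=\binom{2N+n+2}{2N+1}-n-2 .
\end{equation}
For $N=1$ this is $2,7,16,30,\ldots$, to be compared with $2,4,6,8,\ldots$ for a
classical 1--form expanded in $\hbar$.

A deformation in the sense of \cite{haw,bm} has the same components at every order,
so that it is free over ${\bf C}[\nu]/(\nu^{n+1})$. For $n\geq1$ this requires
$\lambda_0=\lambda_1$, and then $\lambda_0$ is $0$ or $\infty$. {\it Already at
first order in $\hbar$, no nonzero covariant coincidence limit with finitely many
components is free.} This holds on ${\bf R}^{2N}$ too, where flat connections
exist, and no finite number of extra cotangent directions changes it.

Finally, let $\hbar\ne0$ be a number, and let $A$ be the algebra of polynomials in
the operators $\hat p^i$, $\hat q^i$. Its universal 1--forms are the polynomials
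$\wt F(\phi;u)$ which vanish at $u=0$. The sums in section 4 and in (\ref{inv})
terminate, so these formulas remain valid. A sub--bimodule $J$ invariant under all
$\Lie_H$ is again stable under $\partial_a$, $\phi^a$ and $u^a$. The first two act
irreducibly on ${\bf C}[\phi]$, with scalar commutant, so
$J={\bf C}[\phi]\otimes V'$. As before $V'$ is a sum of spaces $S^d$. Together with
$S^d$ it contains $S^{d+1}$, and by (\ref{lower}) it contains $S^{d-1}$ if $d\ge2$.
Hence $J$ is zero or everything. {\it For $\hbar\neq0$ the universal 1--forms are
the only nonzero first order calculus on the polynomial observables on which all
Lie derivatives act.}

\section{Vectors and the Quantum Symplectic Form}

We now admit forms of all degrees and pair them with the hamiltonian vectors
$\{\,\cdot\,,H\}_{\rm mb}$. A Cartan calculus of order $n$ is a quotient of $\Omega$
by a graded ideal which is stable under $\delta$ and all $\iota_H$, and whose part
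of degree zero is $\nu^{n+1}A$. For $n=\infty$ this part is to be zero. Each such
ideal is contained in
\begin{equation}
Z_n=\bigoplus_p\big\{F\in\Omega^p:\ \iota_{H_p}\cdots\iota_{H_1}F\in\nu^{n+1}A
\ \mbox{ for all }H_1,\ldots,H_p\big\}.
\end{equation}
$Z_n$ is itself an ideal, because the $\iota_H$ are antiderivations. By
(\ref{cartan}) it is stable under $\Lie_H$ and, by induction on $p$, under $\delta$.
So $R_n=\Omega/Z_n$ is the smallest Cartan calculus of order $n$. This is
Dubois--Violette's construction of a derivation based calculus \cite{dbv}, applied
to the hamiltonian vectors. We can say how large it is.

\result{3}{For finite $n$ the algebra $R_n$ is a quotient of $Q_n$ and vanishes in
all degrees $p>2N+2n$. For $n=\infty$ one has $Z_\infty=0$. Thus the hamiltonian
vectors separate the quantum forms of every degree, and $\Omega$ is the only Cartan
calculus of infinite order.}

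The first claim is Result 1(a). For the others, let
$F\langle g_1,\ldots,g_p\rangle$ be the extension of
$a_0\otimes\cdots\otimes a_p\mapsto a_0*g_1*a_1*\cdots*g_p*a_p$. Iterating
(\ref{iota}) gives
\begin{equation}
\iota_{H_p}\cdots\iota_{H_1}F=(-\nu)^{-p}\sum_{\sigma\in S_p}{\rm sgn}\,\sigma\;
F\langle H_{\sigma(1)},\ldots,H_{\sigma(p)}\rangle .
\end{equation}
At each order in $\nu$ this is a differential operator in the $H_i$. In a canonical
chart it is therefore determined by its values on $H_i=e_{k_i}$. Put
$v_i^b=k_{ia}\omega^{ab}$. Eq.~(\ref{exps}) shows that
$\theta^\alpha\langle e_{k_i}\rangle=(\nu v_i)^\alpha e_{k_i}$. Hence the
contraction equals $(-1)^p\,\Phi_F*e_{k_1+\cdots+k_p}$ with
\begin{equation}\label{Phi}
\Phi_F=\nu^{-p}\sum_\sigma{\rm sgn}\,\sigma\;e^{\nu B_\sigma}\,
\wt F(\phi;\nu v_{\sigma(1)},\ldots,\nu v_{\sigma(p)}),\qquad
B_\sigma=\frac12\sum_{i<j}k_{\sigma(i)}\wedge k_{\sigma(j)} .
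\end{equation}
The exponentials are $*$--invertible, so $F\in Z_n$ is equivalent to
$\Phi_F=O(\nu^{n+1})$.

Let $\wt F_m$ collect the terms of $\wt F$ with $2j+\sum|\alpha_i|=m$. It is a
polynomial in $\nu$ and the $u_i$, and it vanishes for $m<p$. Its contribution to
the coefficient of $\nu^s$ in $\Phi_F$ is homogeneous in the $k_i$ of degree
\begin{equation}\label{degree}
2s+2p-m\ \le\ 2s+p .
\end{equation}
This coefficient is antisymmetric in $k_1,\ldots,k_p$ and vanishes if one of them is
zero. Each of its monomials therefore involves $p$ different nonzero
multi--indices. At most $2N$ of these have length one, so the degree is at least
$2p-2N$. Together with (\ref{degree}) this gives $p\le2N+2s$. Hence
$\Omega^p\subset Z_n$ for $p>2N+2n$.

Now suppose $\Phi_F=0$. By (\ref{degree}) different values of $m$ cannot cancel, so
we may assume $\wt F=\wt F_m$. For fixed $\phi$ and $k_i$, the sum in (\ref{Phi}) is
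then a sum of polynomials in $\nu$ times exponentials $e^{\nu B_\sigma}$. The
functions $k_i\wedge k_j$ with $i<j$ are linearly independent, and their signs in
$B_\sigma$ determine $\sigma$. So the $p!$ numbers $B_\sigma$ are different for
generic $k_i$. Exponentials with different exponents are linearly independent over
the polynomials. It follows that $\wt F_m=0$, which proves Result 3. (For abstract
algebras, independence statements of this kind belong to the theory of generalized
polynomial identities \cite{mar}.)

\head{Hamilton's equation}

Classically, the symplectic form
$\omega=\frac12\omega_{ab}\,d\phi^a\wedge d\phi^b$, with $\omega_{ab}$ inverse to
$\omega^{ab}$, satisfies $\iota_h\omega=-dH$ for $h^a=\omega^{ab}\partial_bH$. We ask
for a quantum 2--form $\Theta$ with
\begin{equation}\label{ham}
\iota_H\Theta=-\delta H\qquad\mbox{for all }H .
\end{equation}
Among the antisymmetric multilinear functions of derivations such an object is
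provided by the commutator itself \cite{dbv}. The question here is whether it can be
built from observables and their differentials.

\result{4}{On every symplectic manifold there is exactly one closed
$\Theta\in Q_1^2$ which obeys (\ref{ham}). It is annihilated by all $\Lie_H$, and in
every canonical chart it is represented by
\begin{equation}
\omega_q=\tfrac12\,\omega_{ab}\,\delta\phi^a\bu\delta\phi^b .
\end{equation}
In a Cartan calculus of order $n\ge2$, eq.~(\ref{ham}) has no solution, even locally
and even if $\Theta$ is not required to be closed.}

Up to normalization, $\omega_q$ is the candidate proposed in \cite{reu}. It is
closed, and
$\iota_H\omega_q=-\frac12(\partial_aH\bu\delta\phi^a+\delta\phi^a\bu\partial_aH)$.
By (\ref{prod}) and (\ref{df}) the normal symbol of $\iota_H\omega_q+\delta H$ is
\begin{equation}
H(\phi+u)-H(\phi)-\tfrac12u^a\big[\partial_aH(\phi)+\partial_aH(\phi+u)\big]
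=-\tfrac1{12}(u^a\partial_a)^3H+O(u^4).
\end{equation}
It lies in $W^3\Omega^1=K_1^1$. So $\omega_q$ solves (\ref{ham}) in $Q_1$ over the
chart.

For uniqueness let $F\in\Omega^2$ represent the difference of two closed local
solutions. Then $\Phi_F=O(\nu^2)$ and $\delta F\in K_1^3\subset W^4$. Let $P_2$ and
$P_3$ be the parts of $\wt F$ of weight two and three, and put
$B=\frac12k_1\wedge k_2$. The order $\nu^0$ of (\ref{Phi}) says that $P_2$ is
symmetric in its two displacements. The order $\nu^1$ reads
\begin{equation}
2B\,P_2(v_1,v_2)+\big[P_3(v_1,v_2)-P_3(v_2,v_1)\big]_{\nu=1}=0 .
\end{equation}
The first term has degree four in the $k_i$, and the others have degree at most
three. Hence $P_2=0$ and $P_3$ is symmetric. From $\delta F\in W^4$ we then get
$\delta_0P_3=0$. Now $P_3$ is a cubic polynomial plus $\nu$ times a symmetric
bilinear one, and both parts are $\delta_0$--exact by (\ref{koszul}). Thus
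$F\in\delta(W^3\Omega^1)+W^4\Omega^2=K_1^2$. The local solutions therefore agree on
overlaps and define a global form. Its invariance follows from (\ref{cartan}).

Finally let $\Theta\in\Omega^2$ represent a solution in a Cartan calculus of order
$n\ge2$. A second contraction of (\ref{ham}) gives
$\iota_G\iota_H\Theta=-\{H,G\}_{\rm mb}+O(\nu^3)$, that is,
\begin{equation}
\Phi_\Theta=-\frac2\nu\sinh\nu B+O(\nu^3).
\end{equation}
The explicit terms on the right have the maximal degree allowed by (\ref{degree}).
They can only come from the part of $\wt\Theta$ with $m=2$, which is bilinear and
independent of $\nu$. Let $P_-$ and $P_+$ be its antisymmetric and symmetric parts,
evaluated at $(v_1,v_2)$. Then
\begin{equation}
P_-\cosh\nu B+P_+\sinh\nu B=-\frac1\nu\sinh\nu B+O(\nu^3).
\end{equation}
The order $\nu^0$ gives $P_-=-B$. The order $\nu^2$ then requires
$\frac12B^3=\frac16B^3$, which is false. This proves Result 4. The obstruction comes
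from the cubic term of the Moyal bracket, which also underlies Groenewold's theorem
\cite{groe}.

\section{Discussion and Conclusion}

We have turned the coincidence limit of \cite{reu} into a sequence of differential
algebras which exists on every quantized Poisson manifold. At each order in $\hbar$
they retain associativity, a finite number of components, the Cartan calculus of all
Hamiltonians, and the de~Rham cohomology. The one classical property which is lost
is that all orders in $\hbar$ carry the same tensors. On a symplectic manifold
Result 2 shows that this loss cannot be avoided, and (\ref{count}) gives the exact
price for 1--forms.

The physical reason is displayed by (\ref{lower}). Classically the terms of higher
order in the separation of two trajectories never feed back into the terms of lower
order, which is why Jacobi's equation closes. Under an anharmonic quantum evolution
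they do feed back, at the cost of one factor of $\hbar$ for each power of the
separation. To follow the linear term to order $\hbar^n$ one must therefore know the
classical term of degree $n+1$. At a finite value of $\hbar$ all degrees are coupled,
and only the universal 1--forms remain.

Some questions are left open. In degrees $p\ge2$ we have identified the smallest
Cartan calculus of each order, but we have not classified all covariant quotients,
and we do not claim that $Q_n$ is minimal there. Results 2--4 use the
non--degeneracy of the Poisson bracket. Apart from the statement on polynomial
observables, all results concern formal power series in $\hbar$. An application to
the quantum Lyapunov exponents suggested in \cite{reu} would need estimates which are
uniform in time, and these are not provided by the formal theory.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
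\subsection*{Appendix A}

Here we establish the properties of the weight used in section 3. The Poisson
structure and the chart are arbitrary. Each $W^w$ is closed and is stable under left
multiplication by $A$. The operators $D(f)$ commute with left and right
multiplication by $A$. On tensor products one checks
\begin{align}
[D(f),D(g)]&=\nu\,D(\{f,g\}_{\rm mb}),\label{A1}\\
[\Lie_H,D(f)]&=D(\{f,H\}_{\rm mb}),\label{A2}\\
{\rm m}_1^g\,D(f)&=\nu\,{\rm m}_1^{\{g,f\}_{\rm mb}}.\label{A3}
\end{align}

We first prove, by induction on $w$, that on $C^1$
\begin{equation}\label{A4}
D(f)\,W^w\subset W^{w+1}\qquad\mbox{for all }f\in A .
\end{equation}
For $w=0$ this follows from ${\rm m}_1D(f)=0$. Assume it for all smaller values than
$w$. Then any product of at least $w$ operators $D$ maps $C^1$ into $W^w$. By
(\ref{A1}), reordering a product of at least $w+1$ of them changes its values only by
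elements of $\nu W^w\subset W^{w+1}$. Write
$D(f)\theta^0=\sum_{\beta\ne0}f_\beta\bu\theta^\beta$ with $f_\beta\in A$. For
$|\alpha|\ge w$ we obtain, modulo $W^{w+1}$,
\begin{equation}
D(f)\theta^\alpha\equiv D^\alpha D(f)\theta^0
=\sum_{\beta\ne0}f_\beta\bu D^\alpha D^\beta\theta^0
\equiv\sum_{\beta\ne0}f_\beta\bu\theta^{\alpha+\beta}\equiv0 .
\end{equation}
The remaining terms of an element of $W^w$ lie in $\nu W^{w-1}$ and are covered by
the induction hypothesis. This proves (\ref{A4}).

It follows that $\theta^\alpha\bu g=D^\alpha(1\otimes g)\in W^{|\alpha|}$. So a
function can be moved to the left through the quantum monomials without lowering the
weight, which is the first inclusion in (\ref{filt}). It also follows that
$W^w\subset C^p$ is the closed span of the elements
\begin{equation}\label{A6}
\nu^jf\bu x_1\bu\cdots\bu x_p,\qquad
x_i=D(f_{i1})\cdots D(f_{id_i})(1\otimes1),\qquad j+\sum d_i\ge w,
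\end{equation}
with arbitrary $f,f_{il}\in A$. This description uses no coordinates and is preserved
by quantum canonical transformations. By (\ref{A2}) and $\Lie_H(1\otimes1)=0$ it is
also preserved by $\Lie_H$.

Eq.~(\ref{A3}) gives ${\rm m}_1^H\theta^\alpha\in\nu^{|\alpha|}A$. On a term of
(\ref{expand}), ${\rm m}_i^H$ replaces the factor $\theta^{\alpha_i}$ by
${\rm m}_1^H\theta^{\alpha_i}$, so it preserves $W^w$. Division by $\nu$ lowers the
weight by one. This gives the inclusion for $\iota_H$.

It remains to treat $\delta$. The last term of (\ref{delta}) maps $F$ to
$(-1)^{p+1}F\bu\theta^0$. The terms with $1\le i\le p$ act on the factor
$\theta^{\alpha_i}$ by $\Delta(a\otimes b)=a\otimes1\otimes b$. Let $D_1(f)$ and
$D_2(f)$ denote $D(f)$ acting on the first and on the second pair of arguments in
$C^2$. Every $D_1(f)$ commutes with every $D_2(g)$, and
$\Delta D(f)=[D_1(f)+D_2(f)]\Delta$. Therefore
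\begin{equation}
\Delta\theta^\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta\,
\theta^\beta\bu\theta^{\alpha-\beta},
\end{equation}
which is the substitution $u_i\to u_i+u_{i+1}$ in the normal symbol. The term $i=0$
replaces the coefficient $f$ by $1\otimes f=f\bu\theta^0+\delta f$. Here
$\delta f-\partial_af\bu\delta\phi^a$ is a 1--form without a linear term at $\nu=0$,
so it lies in $W^2$. Adding up the terms gives (\ref{dlead}), and with it
$\delta W^w\subset W^w$.

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\subsection*{Appendix B}

This appendix proves Result 1(d). Let ${\cal P}_d^p$ be the space of polynomials in
$u_1,\ldots,u_p$ with constant coefficients which are homogeneous of degree $d$ and
vanish whenever one $u_i$ is zero. With the differential (\ref{dzero}), the spaces
${\cal P}_d^p$ form the dual of the normalized bar complex of a polynomial algebra.
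Its cohomology is known from the Koszul resolution \cite{ce}:
\begin{equation}\label{koszul}
H^p({\cal P}_d,\delta_0)=\begin{cases}\bigwedge^p{\bf C}^{\dim\M} & p=d,\\ 0 & p\ne d.\end{cases}
\end{equation}
For $p=d$ the polynomials are multilinear, and the isomorphism is the
antisymmetrization.

Let $U$ be a coordinate ball. As a complex,
\begin{equation}
{\rm gr}^w\Omega(U)=\bigoplus_{j=0}^w\nu^j\,C^\infty(U)\otimes{\cal P}_{w-j}.
\end{equation}
Its cohomology in degree $p$ is $\nu^{w-p}\bigwedge^p(U)$ for $p\le w$ and zero
otherwise, where $\bigwedge^p(U)$ denotes the classical $p$--forms. According to
(\ref{grQ}), ${\rm gr}^wQ_n$ arises from this complex by deleting the degrees below
$w-n$ and dividing by the coboundaries in degree $w-n$. This removes the cohomology
below degree $w-n$ and leaves the rest unchanged:
\begin{equation}\label{E1}
H^p({\rm gr}^wQ_n(U))=\begin{cases}\nu^{w-p}\bigwedge^p(U) & 0\le w-p\le n,\\
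0 & \mbox{otherwise.}\end{cases}
\end{equation}

The weight filtration of $Q_n$ is finite in each degree, so its spectral sequence
converges. Its first page is (\ref{E1}). The classes on this page are represented by
multilinear symbols, and (\ref{dlead}) shows that its differential is the classical
exterior derivative. The first page is thus a sum of $n+1$ copies of the de~Rham
complex of $U$, labelled by $1,\nu,\ldots,\nu^n$. By the classical Poincar\'e lemma
the second page is spanned by the constants $1,\nu,\ldots,\nu^n$ in degree zero. These
are closed in $Q_n$, so the sequence of sheaves
\begin{equation}
0\longrightarrow{\bf C}[\nu]/(\nu^{n+1})\longrightarrow Q_n^0
\stackrel{\delta}{\longrightarrow}Q_n^1\stackrel{\delta}{\longrightarrow}Q_n^2
\longrightarrow\cdots
\end{equation}
is exact. By Result 1(b) each $Q_n^p$ is a finite extension of fine sheaves, and hence
has no higher sheaf cohomology. The global sections of $Q_n$ therefore compute the
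cohomology of $\M$ with coefficients in ${\bf C}[\nu]/(\nu^{n+1})$, as claimed.

\end{document}
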